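# A short proof of the multiplicity estimate for Drinfeld quasi-modular forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a non-zero Drinfeld quasi-modular form for $\mathrm{GL}_2(\mathbb F_q[\theta])$ of weight $w$ and depth $l\ge 1$ vanishes at infinity to order at most $l(w-l)$. This gives Pellarin's multiplicity estimate with no restriction on the weight, and it proves a conjecture of Bosser and Pellarin with the optimal constant. The proof applies the valence inequality to a resultant of $f(z)$ and $f(\theta z)$.

## 1. Introduction

Let $A=\mathbb F_q[\theta]$ and $K_\infty=\mathbb F_q((1/\theta))$. Let $C$ be the completion of an algebraic closure of $K_\infty$, and let $\Omega=C\setminus K_\infty$. Write $M_{w,m}$ for the space of Drinfeld modular forms of weight $w$ and type $m$ for $\mathrm{GL}_2(A)$, and $E$ for Gekeler's false Eisenstein series. The space of quasi-modular forms of weight $w$, type $m$ and depth at most $l$ is
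$$\widetilde M^{\le l}_{w,m}=M_{w,m}\oplus M_{w-2,m-1}E\oplus\cdots\oplus M_{w-2l,m-l}E^l .$$
The *depth* of a non-zero element $f$ is its degree in $E$. We write $\nu(f)$ for its order of vanishing at infinity.

### Previous results

Pellarin [P, Theorem 1] proved that there are constants $c_1(l,q)$ and $c_2(q)$ such that, for $l\ge1$ and every non-zero $f\in\widetilde M^{\le l}_{w,m}$,
$$\nu(f)\le c_2(q)\,\dim_C\widetilde M^{\le l}_{w,m}\qquad\text{if } w\ge c_1(l,q). \tag{1}$$
His explicit estimate is
$$\nu(f)\le 16q^3(3+2q)^2\,lw\qquad\text{if } w\ge 4l\bigl(2q(q+2)(3+2q)l+3(q^2+1)\bigr)^{3/2}. \tag{2}$$
The proof deforms quasi-modular forms by means of Anderson's $t$-motives, proves a multiplicity estimate for the deformations, and constructs auxiliary forms with Siegel's lemma.

Bosser and Pellarin had earlier treated depths $l\le q^2$ [BP2, Theorem 1.4]. They conjectured that
$$\nu(f)\le c(q)\,l(w-l)$$
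for every non-zero form of weight $w$ and depth $l\ge1$, and suggested that $c(q)=1$ is plausible [BP3, Conjecture 1.1]. By refining the method of [P], they proved [BP3, Theorem 1.2]
$$\nu(f)\le 252\,q(q^2-1)\,l(w-l)\max\{1,\log_q(w-l)\}. \tag{3}$$
To my knowledge, (2) and (3) are the best previous bounds in arbitrary depth, and the deformation method is the only previous route to (1).

### What is new

**Theorem 1.** *Every non-zero Drinfeld quasi-modular form $f$ of weight $w$ and depth $l\ge1$ satisfies*
$$\nu(f)\le l(w-l).$$

Thus the conjecture holds with $c(q)=1$. This constant cannot be lowered: the forms $x_k$ of [BP2, §2.1] have weight $q^k+1$, depth $1$ and order $q^k$.

**Corollary 2.** *Let $l\ge1$, let $f\in\widetilde M^{\le l}_{w,m}$ be non-zero, and put $D=\dim_C\widetilde M^{\le l}_{w,m}$.*

- (a) *We have $\nu(f)\le lw$.*
- (b) *If $w\ge (l+1)q^2$, then $\nu(f)\le(q^2-1)D$.*
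- (c) *For every $w$, we have $\nu(f)\le4(q^2-1)^2D$.*

Part (a) strengthens (2). Part (b) is Pellarin's theorem (1). Part (c) shows that the hypothesis on $w$ in (1) can be dropped.

The proof uses only the classical facts listed in Section 2. It needs no deformations, derivations or auxiliary forms. We eliminate $E$ between $f(z)$ and $f(\theta z)$, and obtain a modular form of level $\theta$ and weight at most $2l(w-l)$. It vanishes to order at least $\nu(f)$ at both cusps, and the valence inequality gives the theorem.

### Sources of the ideas

Applying the valence inequality to a resultant is the classical strategy, and it is used in [BP2], [P] and [BP3]. The new point is the choice of $f(\theta z)$ as the second function. This choice is in the spirit of zero estimates in Mahler's method [N], and of Pellarin's comparison of a deformation with its Frobenius twist.

The polynomial $P$ in Section 5 is, up to scaling its variable, the associated polynomial of [BP1]. Its behaviour under change of level is studied in [BVV]; we verify the formulas we need directly. Replacing a resultant that might vanish by the lowest coefficient of a perturbed resultant is a standard device in elimination theory [Ca].

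## 2. Standard facts

Let $e$ be the Carlitz exponential. It is $\mathbb F_q$-linear, has kernel $\widetilde\pi A$, and satisfies $e(\theta x)=\theta e(x)+e(x)^q$. The parameter at infinity $u(z)=1/e(\widetilde\pi z)$ therefore satisfies
$$u(\theta z)^{-1}=\theta\,u(z)^{-1}+u(z)^{-q}. \tag{4}$$

Let $\mathcal O$ be the ring of $A$-periodic rigid holomorphic functions on $\Omega$ that are bounded as $u(z)\to0$. For small $|u|$, such a function is a convergent power series in $u$. This embeds $\mathcal O$ in $C[[u]]$, and $\nu$ is the $u$-adic valuation. If $F\in\mathcal O$ is non-zero, then $|F(z)|$ is a positive constant times $|u(z)|^{\nu(F)}$ for small $|u(z)|$.

By (4), $u(\theta z)=u^q/(1+\theta u^{q-1})$. So if $F\in\mathcal O$, then $F(\theta z)\in\mathcal O$ and
$$\nu\bigl(F(\theta z)\bigr)=q\,\nu(F). \tag{5}$$

For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ put $(F|_k\gamma)(z)=(cz+d)^{-k}F(\gamma z)$. By definition, $M_{k,m}$ consists of the $F\in\mathcal O$ with $F|_k\gamma=(\det\gamma)^{-m}F$ for all $\gamma\in\mathrm{GL}_2(A)$. We use two facts from Gekeler's paper [G].

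**The false Eisenstein series** [G, (8.2), (8.4)]. We have $E\in\mathcal O$, and
$$E(\gamma z)=J^2E(z)-cJ/\widetilde\pi\qquad\text{for }\gamma\in \mathrm{SL}_2(A),\quad J=cz+d. \tag{6}$$

**The ring of modular forms** [G, (5.13), (5.14), §10]. There are forms $g,h$ with $\nu(g)=0$ and $\nu(h)=1$ such that $M_{k,m}$ has the basis
$$\{\,g^ih^j:\ i,j\ge0,\ \ (q-1)i+(q+1)j=k,\ \ j\equiv m \bmod (q-1)\,\}. \tag{7}$$
These monomials have distinct orders $j$. This gives the valence inequality
$$\nu(F)\le \frac{k}{q+1}\qquad\text{for }0\ne F\in M_{k,m}. \tag{8}$$

## 3. The valence inequality at level $\theta$

Let $\Gamma_0$ be the group of matrices $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathrm{SL}_2(A)$ with $\theta\mid c$, and put $Wz=-1/(\theta z)$.

**Lemma 3.** *Let $k\ge0$ be an integer and let $\rho\in\mathcal O$ be non-zero. Suppose that*
$$\rho|_{2k}\gamma=\rho\quad\text{for all }\gamma\in\Gamma_0,\qquad \rho(Wz)=\pm(\theta z^2)^k\rho(z).$$
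*Then $\nu(\rho)\le k$.*

*Proof.* We take the norm to level one. The cosets $\Gamma_0\backslash\mathrm{SL}_2(A)$ correspond to the points of $\mathbb P^1(\mathbb F_q)$, by reducing the bottom row modulo $\theta$. They are represented by the identity and the matrices $\gamma_t=\left(\begin{smallmatrix}0&-1\\1&t\end{smallmatrix}\right)$ for $t\in\mathbb F_q$.

Put $z_t=(z+t)/\theta$. Then $\gamma_tz=Wz_t$, so $(\rho|_{2k}\gamma_t)(z)=\pm\theta^{-k}\rho(z_t)$. Hence
$$\Phi(z)=\rho(z)\prod_{t\in\mathbb F_q}\rho(z_t)$$
is invariant under $\mathrm{SL}_2(A)$ in weight $2k(q+1)$. In particular it is $A$-periodic.

By (4), $u(z)^{-1}=\theta u(z_t)^{-1}+u(z_t)^{-q}$. When $|u(z)|$ is small, this forces $|u(z_t)|=|u(z)|^{1/q}$ for every $t$. So $|\Phi(z)|$ is a positive constant times $|u(z)|^{2\nu(\rho)}$. Thus $\Phi\in\mathcal O$ and $\nu(\Phi)=2\nu(\rho)$.

The norm of $\Phi$ from $\mathrm{SL}_2(A)$ to $\mathrm{GL}_2(A)$ is $\prod_{\zeta\in\mathbb F_q^\times}\Phi(\zeta z)$. Since $u(\zeta z)=\zeta^{-1}u(z)$, it is a non-zero element of $M_{2k(q^2-1),0}$ of order $2(q-1)\nu(\rho)$. Now (8) gives $\nu(\rho)\le k$. ∎

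## 4. A shifted resultant

Fix $l\ge1$. For polynomials $F,G$ in $X$ of degree at most $l$, put
$$R_{F,G}(T)=\operatorname{Res}_X\bigl(F(X),\,G(X+T)\bigr),$$
where the resultant is the $2l\times2l$ Sylvester determinant. If $F=F_l\prod_{i=1}^l(X-\alpha_i)$ and $G=G_l\prod_{j=1}^l(X-\beta_j)$ over a field, then
$$R_{F,G}(T)=(F_lG_l)^l\prod_{i,j}(T+\alpha_i-\beta_j).$$
In particular, $R_{F,G}\neq0$ whenever $F$ and $G$ have degree exactly $l$, even if they have common roots.

Let $x,y$ be scalars and let $\sigma(X)=\lambda X+\kappa$ with $\lambda\neq0$. The product formula gives
$$
\begin{aligned}
R_{xF,\,yG}(T)&=(xy)^l\,R_{F,G}(T),\\
R_{F\circ\sigma,\,G\circ\sigma}(T)&=\lambda^{l^2}R_{F,G}(\lambda T),\\
R_{G,F}(T)&=(-1)^l\,R_{F,G}(-T).
\end{aligned} \tag{9}
$$
These are polynomial identities in the coefficients of $F$ and $G$, so they remain true when a leading coefficient vanishes.

Extend $\nu$ to an algebraic closure of $C((u))$, and let $V$ be its valuation ring. The *lowest coefficient* of a non-zero polynomial in $T$ is its non-zero coefficient of least degree.

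**Lemma 4.** *Let $F,G\in C[[u]][X]$ have degree $l$, with $F(0)\ne0$. Suppose that $G$ has a root $\beta\in V$ such that $\nu(\beta)>\nu(\alpha)$ for every root $\alpha$ of $F$. Then the lowest coefficient $\rho$ of $R_{F,G}$ satisfies $\nu(\rho)\ge\nu(F(0))$.*

*Proof.* Since $\beta\in V$, division gives $G=(X-\beta)H$ with $H\in V[X]$. By multiplicativity of the resultant,
$$R_{F,G}(T)=\pm F(\beta-T)\cdot\operatorname{Res}_X\bigl(F(X),H(X+T)\bigr),$$
and the last factor lies in $V[T]$.

For each root $\alpha$ of $F$ we have $\nu(\beta-\alpha)=\nu(\alpha)$. So $F(\beta)$, the constant term of $F(\beta-T)$, has the same valuation as $F(0)$. In particular it is non-zero. Therefore $\rho\in F(\beta)V$, which proves the claim. ∎

## 5. Proof of Theorem 1

Write $f=\sum_{i=0}^lf_iE^i$ with $f_i\in M_{w-2i,m-i}$ and $f_l\ne0$. Then $w\ge2l$. If $\nu(f)\le\nu(f_l)$, then (8) gives $\nu(f)\le(w-2l)/(q+1)\le l(w-l)$. So we assume that
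$$\nu(f)>\nu(f_l). \tag{10}$$

Define
$$P_z(X)=\sum_{i=0}^lf_i(z)\bigl(E(z)+X\bigr)^i,\qquad Q_z(X)=P_{\theta z}(X/\theta),\qquad R_z(T)=R_{P_z,Q_z}(T).$$
We drop the subscript $z$ when we regard these as polynomials over $\mathcal O\subset C[[u]]$. Both $P$ and $Q$ have degree $l$, so $R\in\mathcal O[T]$ is non-zero of degree $l^2$. Let $\rho\in\mathcal O$ be its lowest coefficient, say the coefficient of $T^s$. We show that
$$\nu(f)\le\nu(\rho)\le l(w-l)-s .$$

**Step 1: the lower bound.** Write $P=\sum p_iX^i$, so that $p_0=f$ and $p_l=f_l$. By the Newton polygon, the largest valuation of a root of $P$ is
$$\mu=\max_{i\ge 1,\ p_i\ne0}\frac{\nu(p_0)-\nu(p_i)}{i}.$$
By (10), $\mu>0$.

The coefficient of $X^i$ in $Q$ is $\theta^{-i}p_i(\theta z)$, which has valuation $q\,\nu(p_i)$ by (5). The same formula therefore shows that $Q$ has a root of valuation $q\mu$. Since $q\mu>\mu>0$, Lemma 4 gives $\nu(\rho)\ge\nu(P(0))=\nu(f)$.

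**Step 2: the action of $\Gamma_0$.** Let $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathrm{SL}_2(A)$. Put $J=cz+d$ and $\sigma(X)=J^2X+cJ/\widetilde\pi$. By (6), we have $E(\gamma z)+\sigma(X)=J^2(E(z)+X)$. Since $f_i(\gamma z)=J^{w-2i}f_i(z)$, it follows that
$$P_{\gamma z}\bigl(J^2X+cJ/\widetilde\pi\bigr)=J^wP_z(X). \tag{11}$$

Now suppose that $\gamma\in\Gamma_0$. The matrix $\gamma'=\left(\begin{smallmatrix}a&\theta b\\c/\theta&d\end{smallmatrix}\right)$ lies in $\mathrm{SL}_2(A)$ and satisfies $\gamma'(\theta z)=\theta\cdot\gamma z$. Its automorphy factor at $\theta z$ is again $J$. Applying (11) to $\gamma'$, $\theta z$ and $X/\theta$ gives the second of the identities
$$P_{\gamma z}\circ\sigma=J^wP_z,\qquad Q_{\gamma z}\circ\sigma=J^wQ_z .$$
By (9),
$$J^{2l^2}R_{\gamma z}(J^2T)=J^{2lw}R_z(T). \tag{12}$$

**Step 3: the action of $W$.** For $\gamma=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, identity (11) reads
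$$P_{-1/z}\bigl(z^2X+z/\widetilde\pi\bigr)=z^wP_z(X).$$
Put $\sigma'(X)=\theta z^2X+\theta z/\widetilde\pi$. Using this identity first at $(\theta z,X/\theta)$ and then at $(z,X)$, we get
$$P_{Wz}\circ\sigma'=(\theta z)^wQ_z,\qquad Q_{Wz}\circ\sigma'=z^wP_z .$$
By (9),
$$(\theta z^2)^{l^2}R_{Wz}(\theta z^2T)=(-1)^l(\theta z^2)^{lw}R_z(-T). \tag{13}$$

**Step 4: the upper bound.** Put $k=l(w-l)-s$. Then $k\ge0$, because $s\le l^2$ and $w\ge2l$. Comparing the coefficients of $T^s$ in (12) and (13) gives
$$\rho(\gamma z)=(cz+d)^{2k}\rho(z)\quad(\gamma\in\Gamma_0),\qquad \rho(Wz)=(-1)^{l+s}(\theta z^2)^k\rho(z).$$
By Lemma 3, $\nu(\rho)\le k$. Together with Step 1, this gives $\nu(f)\le k\le l(w-l)$. ∎

*Example.* For $f=E$ we have $s=0$ and $-\theta\rho=E(z)-\theta E(\theta z)$. This is the familiar modular form of weight $2$ and level $\theta$. Here $\nu(f)=\nu(\rho)=k=1$.

## 6. Proof of Corollary 2

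Let $r\le l$ be the depth of $f$, so that $w\ge2r$. Theorem 1 and (8) give
$$\nu(f)\le r(w-r)\ \text{ if }r\ge1,\qquad \nu(f)\le \frac{w}{q+1}\ \text{ if }r=0. \tag{14}$$
This proves (a).

Next we bound $D$ from below. Put $n=q^2-1$. By (7), $M_{k,m}\ne0$ implies $k\equiv2m \bmod (q-1)$. Conversely, suppose that this congruence holds and $k\ge0$. Then every integer $j\equiv m \bmod (q-1)$ in the interval $[0,k/(q+1)]$ occurs in (7), so $\dim M_{k,m}\ge k/n-1$.

Since $f\ne0$, the congruence $w-2i\equiv2(m-i) \bmod (q-1)$ holds for one $i$, and hence for all $i$. Summing over $0\le i\le N$ gives
$$nD\ \ge\ \sum_{i=0}^N(w-2i-n)=(N+1)(w-N-n)\qquad\text{for }0\le N\le\min(l,w/2). \tag{15}$$

For (b), assume $w\ge(l+1)q^2$. Then $w\ge2l$, so (14) gives $\nu(f)\le l(w-l)$. By (15) with $N=l$,
$$nD\ \ge\ l(w-l)+w+1-(l+1)q^2\ \ge\ l(w-l)\ \ge\ \nu(f).$$

For (c), note that (14) gives $\nu(f)\le(r+1)(w-r)$ in both cases. If $w-r\ge2n$, then (15) with $N=r$ gives $\nu(f)\le2nD$. Otherwise $r\le w-r<2n$, and $\nu(f)\le4n^2$. In either case $\nu(f)\le4n^2D$. ∎
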